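\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\R{\mathbb R}
\newcommand\E{\mathbb E}
\newcommand\cL{\mathcal L}
\newcommand\cG{\mathcal G}
\newcommand\cR{\mathcal R}
\newcommand\cN{\mathcal N}
\newcommand\cH{\mathcal H}
\newcommand\one{\mathbf 1}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Span}{span}

\begin{document}
\title{Geman's condition for the Jacobian and the second moment of the measure of level sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X:\R^D\to\R^d$, $D\ge d$, be a stationary Gaussian field, differentiable in quadratic mean. We show that the second moment of the measure of its level sets is governed by Geman's condition for a single Jacobian determinant, which is $\det X'$ when $D=d$. We assume neither isotropy, nor independent coordinates, nor a non-degenerate derivative, nor $C^1$ paths. The condition is always equivalent to the finiteness of the second moment integrated over the level. It is equivalent to finiteness at any given level provided $X(0)$ is non-degenerate given $X'(0)$, and examples show that this proviso cannot be removed. For the critical points of a scalar field with spectral measure $\mu$ the proviso is automatic, and the criterion is $\int|\xi|^4\log(2+|\xi|)\,\mu(d\xi)<\infty$.
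\end{abstract}

\noindent 2020 \textit{Mathematics Subject Classification}: 60G15, 60G60.

\section{Introduction}

By the formula of Kac \cite{Kac} and Rice \cite{Rice}, a stationary Gaussian process with finite second spectral moment $\lambda_2$ has a finite mean number of crossings. A finite variance requires slightly more. Cram\'er and Leadbetter \cite{CL} obtained it for the zeros when $\int(\lambda_2+r''(\tau))\,d\tau/\tau$ converges at $0$, where $r$ is the covariance. Geman \cite{Ge} proved the converse, and Kratz and Le\'on \cite{KL} extended the equivalence to all levels.

For random fields the picture remained incomplete. Estrade and Fournier \cite{EF} gave a sufficient condition of Geman's type for critical points. Our starting point is the paper of Aza\"{\i}s and Le\'on \cite{AL} on stationary $C^1$ fields $X:\R^d\to\R^d$ with non-degenerate derivative. They gave a sufficient condition at the zero level, and proved it necessary and sufficient at every level when the coordinates are independent and isotropic. They also gave a sufficient condition for critical points, and observed that non-degenerate fields from $\R^D$ to $\R^d$ with $D>d$ need no condition.

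Later work has dealt with sufficient conditions. Aza\"{\i}s, Dalmao and Delmas \cite[Proposition 2.3]{ADD} treat the critical points of a $C^2$ field $Y$ under a Geman condition, when $Y''(0)\lambda$ is non-degenerate for every direction $\lambda$. Davenport and Telschow \cite{DT} allow non-stationary fields with H\"older second derivatives. Gass and Stecconi \cite{GS} and Ancona and Letendre \cite{AnL} reach moments of any order for smoother fields with non-degenerate jets. To our knowledge, for $d>1$ no converse was known beyond independent isotropic coordinates, and none was known for critical points.

Here we find the exact condition for stationary Gaussian fields $X:\R^D\to\R^d$ that are differentiable in quadratic mean. When $D=d$ it reads
\[
\int_{|t|\le1}\frac{\E\big(\det X'(t)-\det X'(0)\big)^2}{|t|^d}\,dt<\infty .
\]
For $d=1$ this is Geman's condition. For $d>1$ it can be strictly weaker than Geman's condition for all the entries of $X'$. When $D>d$, the determinant is that of the largest subsystem of $X$ having as many variables as equations, and the condition is void if there is no such subsystem.

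With no further hypothesis, the condition is equivalent to the finiteness of the second moment integrated over the level. If no linear combination of the coordinates of $X(0)$ is determined by $X'(0)$, it is equivalent to finiteness at any one level. This is always the case for a gradient, so the question is settled for critical points. For the remaining fields we show that either implication can fail at a particular level; we do not obtain a criterion for such levels.

As in \cite{Ge,AL}, the proof rests on two-sided bounds for the Kac--Rice integrand near the diagonal. Since the law of $(X(s),X(t))$ may be degenerate, we first regularize with the Ornstein--Uhlenbeck semigroup. We then use the fact that stationarity forces the support of $X'(0)$ to be spanned by matrices of rank one. Such spaces are familiar in combinatorics \cite{Lo}. We put them in a triangular form of Dulmage--Mendelsohn type \cite{DM}, and treat each diagonal block by power counting in the manner of Weinberg \cite{We}.

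Section \ref{s:main} states and proves the general theorem. Section \ref{s:dd} applies it to the number of roots and to critical points, and Section \ref{s:Dd} to the case $D>d$. Section \ref{s:exc} contains the examples of exceptional levels. The lemmas are proved in the appendix.

\section{Random fields $\R^D\to\R^d$, Geman's condition for the Jacobian}\label{s:main}

\subsection{Setting of the problem}

Let $1\le d\le D$ and $X:\R^D\to\R^d$. We write N.D. for non-degenerate, and we assume throughout:
\begin{itemize}
\item[$(H_1)$] $X$ is centred, stationary, Gaussian and differentiable in quadratic mean, and the $d\times D$ matrix $X'(0)$ has rank $d$ with positive probability.
\end{itemize}
The rank assumption only discards fields for which almost every level set is negligible. It implies that $X(0)$ is N.D. We take the continuous version of $X$. Its paths belong to $W^{1,p}_{\rm loc}$ for all $p<\infty$, with weak derivative $X'$, but they need not be $C^1$. For $S$ compact let
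\[
V(u,S)=\cH^{D-d}\big(\{t\in S:X(t)=u\}\big),
\]
where $\cH^{D-d}$ is the Hausdorff measure. When $D=d$ this is the number of roots.

For statements about a prescribed level we use one of the following hypotheses.
\begin{itemize}
\item[$(H_2)$] The matrix $\Var(X(0)\mid X'(0))$ is invertible.
\item[$(H_2')$] For some $c>0$, $\Var(X(0)\mid X'(0)\lambda)\ge cI$ for all $\lambda\in\mathbb S^{D-1}$.
\end{itemize}
If the covariance $\E[X(t)X(0)^\top]$ is even in $t$, then $X(0)$ and $X'(0)$ are independent and $(H_2)$ holds. This covers scalar fields, fields with independent coordinates, and gradients. Hypothesis $(H_2')$ is weaker than $(H_2)$. It also holds when $(X(0),X'(0)\lambda)$ is N.D. for every $\lambda$, which is the property used in the proofs of the sufficient conditions of \cite{AL}.

Below, $c$ and $C$ are positive constants that may change from line to line, $\|\cdot\|_2$ is the norm of $L^2(\Omega)$, $\langle M,A\rangle=\tr(M^\top A)$, and $\Delta(A)=\det(AA^\top)^{1/2}$. Empty determinants equal $1$.

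Let $F$ be the matrix spectral measure of $X$. Diagonalizing the density of $\operatorname{Re}F$ with respect to $\tr F$, we write $\operatorname{Re}F(d\xi)=\int_v vv^\top\nu(dv,d\xi)$. Here $\nu$ is a finite measure on $\mathbb S^{d-1}\times\R^D$ with $\int|\xi|^2d\nu<\infty$. For every $d\times D$ matrix $M$,
\begin{equation}\label{e:cov}
\E\big[\langle M,X'(t)\rangle\langle M,X'(0)\rangle\big]=\int e^{i\xi\cdot t}(v^\top M\xi)^2\,d\nu .
\end{equation}
Let $\cL$ be the support of the law of $X'(0)$. It is a linear space of matrices, and \eqref{e:cov} at $t=0$ gives
\begin{equation}\label{e:rank1}
\cL=\Span\{v\xi^\top:(v,\xi)\in\operatorname{supp}\nu\}.
\end{equation}

For a subspace $W\subset\R^d$ put $\Gamma(W)=\Span\{A^\top w:A\in\cL,\ w\in W\}$. The fields $w\cdot X(t)$, $w\in W$, depend only on the projection of $t$ on $\Gamma(W)$. Fix $A_0\in\cL$ of rank $d$. Since $\Gamma(W)\supset A_0^\top W$, we have $\dim\Gamma(W)\ge\dim W$. Call $W$ \emph{tight} if equality holds, that is, if $\Gamma(W)=A_0^\top W$. A sum of tight subspaces is tight, so there is a largest one, $W^*$. Let $n=\dim W^*$.

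We use orthonormal bases of $\R^d$ and $\R^D$ that begin with bases of $W^*$ and $\Gamma(W^*)$. A star on a vector denotes its first $n$ coordinates. Then $X^*$ depends only on $t^*$, and every $A\in\cL$ has the form
\begin{equation}\label{e:core}
A=\begin{pmatrix}A^*&0\\ \ast&A^\circ\end{pmatrix},\qquad
\Delta(A)=|P(A)|\,\Delta(A^\circ),\qquad P(A):=\det A^* .
\end{equation}
The gradient $\nabla P(A)$ is the cofactor matrix of $A^*$, completed by zeros. We call $X^*:\R^n\to\R^n$ the \emph{core} of $X$, and we set $J(t)=P(X'(t))$. If $D=d$, the core is $X$ and $J=\pm\det X'$. If $n=0$, then $J\equiv1$.

\begin{theorem}\label{t:main}
Under $(H_1)$ the following statements are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $\displaystyle\int_{|t|\le1}\E\big(J(t)-J(0)\big)^2\,|t|^{-D}dt<\infty$.
\item $\displaystyle\int\big(v^\top\nabla P(A)\,\xi\big)^2\log(2+|\xi|)\,d\nu<\infty$ for every $A\in\cL$.
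\item $\displaystyle\int_{\R^d}\E\,V(u,S)^2\,du<\infty$ for one, or equivalently for every, compact set $S$ with non-empty interior.
\end{enumerate}
If $(H_2)$ holds, they are also equivalent to each of the following.
\begin{enumerate}[label=(\alph*),start=4]
\item $\E\,V(u,S)^2<\infty$ for some $u$ and some compact set $S$ with non-empty interior.
\item $\sup_u\E\,V(u,S)^2<\infty$ for every compact set $S$.
\end{enumerate}
For the implication from (b) to (e), hypothesis $(H_2')$ is enough.
\end{theorem}

The proof uses four lemmas and some more notation. Let $\tilde X$ be an independent copy of $X$. For $\frac12\le\rho<1$ put $\eta=\sqrt{1-\rho^2}$ and $X^\rho=\rho X+\eta\tilde X$, and let $V^\rho$ be the measure of the level sets of $X^\rho$. The vector $(X(0),X^\rho(t))$ is N.D. for every $t$; let $p_t(u)$ be its density at $(u,u)$. With $\mathcal C=\{X(0)=X^\rho(t)=u\}$, define
\begin{align*}
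K_\rho(t,u)&=p_t(u)\,\E\big[\Delta(X'(0))\,\Delta((X^\rho)'(t))\mid\mathcal C\big],\\
k_\rho(t,u)&=p_t(u)\,\E\big[\Delta(X'(0))^2\mid\mathcal C\big].
\end{align*}

\begin{lemma}\label{l:KR}
Let $S$ be a sufficiently small closed ball centred at $0$. For every $u$,
\[
\E\big[V(u,S)V^\rho(u,S)\big]=\int_{S^2}K_\rho(t-s,u)\,ds\,dt .
\]
This quantity is at most $\E\,V(u,S)^2\in[0,\infty]$, and tends to it as $\rho\to1$.
\end{lemma}

\begin{lemma}\label{l:poly}
Let $f,g$ be non-negative polynomials of degree at most $q$ on $\R^N$, and let $\zeta$ be any Gaussian vector in $\R^N$. With constants depending only on $q$ and $N$:
\begin{enumerate}[label=(\roman*)]
\item $\E[f(\zeta)g(\zeta)]\ge\big(\E\sqrt{f(\zeta)g(\zeta)}\,\big)^2\ge c\,\E f(\zeta)\,\E g(\zeta)$;
\item if $\zeta$ has a density $p$, then $\sup(fp)\le C(\det\Var\zeta)^{-1/2}\,\E f(\zeta)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{l:reg}
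Let $(U,R)=(U_0,R_0)+(U_1,R_1)$ be the sum of two independent centred Gaussian vectors, with $\Var U_0\ge L^{-1}I$ and $\E|R_0|^2\le\varepsilon^2$. Let $Q$ be a polynomial. Suppose that $L$ bounds the dimensions, the degree and the coefficients of $Q$, and the numbers $\varepsilon$, $|y|$, $\E|U|^2$, $\E|R|^2$. Then, with $C$ depending only on $L$,
\[
\Var\big(\nabla Q(0)\cdot R\big)\le C\big(\E[Q(R)^2\mid U=y]+\varepsilon^2\big).
\]
\end{lemma}

\begin{lemma}\label{l:pc}
Let $v_i\in\R^q\setminus\{0\}$ and $\xi_i\in\R^p$, $i\in I$, be finite families, with the $v_i$ spanning $\R^q$. For a subspace $W\subset\R^q$ let $r(W)=\dim\Span\{\xi_i:v_i\not\perp W\}$. For $y\in\R^p$ set
\[
\ell_i(y)=\xi_i\cdot y+c_i,\qquad |\ell(y)|=\max_i|\ell_i(y)|,\qquad \pi(y)=\max_{\mathcal B}\prod_{i\in\mathcal B}|\ell_i(y)|,
\]
where $\mathcal B$ ranges over the sets for which $(v_i)_{i\in\mathcal B}$ is a basis. The following hold with $C$ independent of $s>0$ and of the real numbers $c_i$.
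\begin{enumerate}[label=(\roman*)]
\item If $p=q$, the $\xi_i$ span $\R^p$, and $r(W)>\dim W$ for $0\ne W\ne\R^q$, then $\int_{s<|\ell(y)|\le2s}dy/\pi(y)\le C$.
\item If $r(W)>\dim W$ for all $W\ne0$, then $\int_{|y|\le1,\ |\ell(y)|\le s}dy/\pi(y)\le Cs$.
\end{enumerate}
\end{lemma}

The pair $(X,X^\rho)$ is stationary and exchangeable. The Cauchy--Schwarz inequality and Lemma \ref{l:poly}(i) therefore give
\begin{equation}\label{e:Kk}
c\sqrt{k_\rho(t,u)k_\rho(-t,u)}\le K_\rho(t,u)\le\tfrac12\big(k_\rho(t,u)+k_\rho(-t,u)\big).
\end{equation}
To study $k_\rho$ we introduce
\[
\bar A_t=\int_0^1X'(st)\,ds,\qquad R_t=X'(0)-\bar A_t,\qquad Z=\tilde X(t)-\frac{1-\rho}{\eta}X(0).
\]
Both $\bar A_t$ and $R_t$ take their values in $\cL$, and
\begin{equation}\label{e:Xi}
\Xi:=X^\rho(t)-X(0)=\rho\bar A_tt+\eta Z .
\end{equation}
Since $1-\rho\le\eta^2$, the vector $(\bar A_t,Z)$ tends to $(X'(0),\tilde X(0))$ in $L^2$ as $t\to0$ and $\eta\to0$. By \eqref{e:cov},
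\begin{equation}\label{e:psi}
\Var\langle M,R_t\rangle=\int(v^\top M\xi)^2\psi(\xi\cdot t)\,d\nu,\qquad \psi(x)=\Big|1-\frac{e^{ix}-1}{ix}\Big|^2 .
\end{equation}
The function $\psi$ is even, $\psi(x)\le C\min(1,x^2)$, and $\psi(x)\ge\frac14$ for $|x|\ge4$.

Finally, write $X=X_{\rm lo}+X_{\rm hi}$ for the independent parts of $X$ with frequencies $|\xi|\le\Lambda$ and $|\xi|>\Lambda$. We fix $\Lambda$ so large that $X_{\rm lo}'(0)$ is N.D. on $\cL$ and, under $(H_2)$, that $(X_{\rm lo}(0),X'_{\rm lo}(0))$ is N.D. on $\R^d\times\cL$.

\subsection{Spectral form of the condition}

Consider the linear space of matrices
\[
\cG=\Big\{M:\int(v^\top M\xi)^2\log(2+|\xi|)\,d\nu<\infty\Big\}.
\]
It contains $\cL^\perp$, so $\cR:=\cG^\perp$ is contained in $\cL$. Statement (b) says that $\nabla P(\cL)\subset\cG$, or equivalently that
\begin{equation}\label{e:b}
\partial_EP\equiv0\ \text{ on }\cL\quad\text{for every }E\in\cR .
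\end{equation}
The integral $\int_{|t|\le1}(1-\cos\xi\cdot t)|t|^{-D}dt$ is comparable to $\log(1+|\xi|^2)$. Hence, by \eqref{e:cov},
\begin{equation}\label{e:G}
M\in\cG\iff\int_{|t|\le1}\Var\langle M,X'(t)-X'(0)\rangle\,|t|^{-D}dt<\infty .
\end{equation}

\begin{proof}[Proof that (a) and (b) are equivalent]
Assume (b), and let $\Pi$ be the orthogonal projection on $\cG$. By the mean value theorem,
\[
|J(t)-J(0)|\le C\,|\Pi(X'(t)-X'(0))|\,(1+|X'(0)|+|X'(t)|)^d .
\]
Gaussian moments are comparable, so $\E(J(t)-J(0))^2\le C\,\E|\Pi(X'(t)-X'(0))|^2$. Then (a) follows from \eqref{e:G}.

Conversely, let $A\in\cL$ with $|A|\le1$. Apply Lemma \ref{l:reg} to $U=X'(0)$, $y=A$, $R=X'(t)-X'(0)$ and $Q=P(A+\cdot)-P(A)$. We take for $(U_0,R_0)$ the contribution of $X_{\rm lo}$, so that $\varepsilon=C|t|$. Integrating in $A$,
\[
\int_{|A|\le1}\Var\langle\nabla P(A),X'(t)-X'(0)\rangle\,dA\le C\big(\E(J(t)-J(0))^2+|t|^2\big).
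\]
If (a) holds, \eqref{e:G} gives $\nabla P(A)\in\cG$ for almost every $A$ in the unit ball of $\cL$. As $\nabla P$ is polynomial, (b) follows.
\end{proof}

\subsection{Sufficient condition}

\begin{proof}[Proof that (b) implies (c) and, under $(H_2')$, implies (e)]
Put
\[
\bar k_\rho(t)=\int_{\R^d}k_\rho(t,u)\,du=p_\Xi(0)\,\E[\Delta(X'(0))^2\mid\Xi=0].
\]
The main point is to prove that, for some small $\delta>0$,
\begin{equation}\label{e:goal}
\sup_{\eta\le\delta}\int_{|t|\le\delta}\bar k_\rho(t)\,dt<\infty .
\end{equation}

\emph{Step 1: triangular form.} Take a maximal chain of tight subspaces $0=W_0\subsetneq W_1\subsetneq\dots\subsetneq W_m=W^*$, and adapt the bases to the $W_j$ and the $\Gamma(W_j)$. Vectors of $\R^d$ and $\R^D$ split into $m+1$ blocks, written $v^{(j)}\in\R^{d_j}$ and $t^{(j)}$. Every $A\in\cL$ is block lower triangular. Its diagonal blocks are square matrices $A^{(1)},\dots,A^{(m)}$ and $A^{(m+1)}=A^\circ$. Thus $P=P_1\cdots P_m$, where $P_j(A)=\det A^{(j)}$.

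For a subspace $W$ of the $j$th block $\R^{d_j}$,
\[
\Gamma(W_{j-1}\oplus W)=\Gamma(W_{j-1})\oplus\Span\{A^{(j)\top}w:A\in\cL,\ w\in W\}.
\]
By maximality of the chain and of $W^*$, it follows that
\begin{equation}\label{e:strict}
\dim\Span\{A^{(j)\top}w:A\in\cL,\ w\in W\}>\dim W
\end{equation}
for all $W\neq0$, except when $j\le m$ and $W=\R^{d_j}$.

Say that a rank-one matrix $v\xi^\top\in\cL$ has \emph{type} $j$ if $v^{(j)}$ is the first non-zero block of $v$. Then $\xi^{(l)}=0$ for $l>j$, so only the $j$th diagonal block of $v\xi^\top$ can be non-zero. For each $j$ choose a finite family $(v_i\xi_i^\top)_{i\in I_j}$ of matrices of type $j$ whose span contains all matrices of type $j$. By \eqref{e:rank1} these families together span $\cL$. Put $|t|_j=\max_{i\in I_j}|\xi_i\cdot t|$. If $v\xi^\top$ has type $j$, then $\xi$ lies in the span of the $\xi_i$, $i\in I_j$, so that $|\xi\cdot t|\le C|\xi|\,|t|_j$.

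For $j\le m$ let $\Pi_j$ be the orthogonal projection on the span of $\nabla P_j(\cL)$. This span is contained in $\cG$. Indeed, let $E\in\cR$ and $A\in\cL$ with $P(A)\ne0$. By \eqref{e:b} the polynomial $s\mapsto P(A+sE)$ is a non-zero constant, hence so is each factor $P_j(A+sE)$.

Moreover $\Pi_j(v\xi^\top)$ vanishes unless $v\xi^\top$ has type $j$. So \eqref{e:psi} gives
\[
\E|\Pi_jR_t|^2\le C\omega_j(|t|_j),\qquad\omega_j(s):=\int|\Pi_j(v\xi^\top)|^2\min(1,s^2|\xi|^2)\,d\nu .
\]
The function $\omega_j$ is increasing and bounded, and
\begin{equation}\label{e:dyadic}
\sum_{l\ge0}\omega_j(2^{-l})\le C\int|\Pi_j(v\xi^\top)|^2\log(2+|\xi|)\,d\nu<\infty .
\end{equation}

\emph{Step 2: comparison with a linear field.} For $|t|,\eta\le\delta$, the variance of $U=(\bar A_t,Z)$ on $\cL\times\R^d$ lies between $cI$ and $CI$. Hence, given $U=y$, a centred variable of the Gaussian space with variance $\sigma^2$ has mean at most $C\sigma|y|$ in absolute value and variance at most $\sigma^2$. The mean value theorem gives
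\[
|P_j(X'(0))|\le|P_j(\bar A_t)|+C|\Pi_jR_t|\,(1+|\bar A_t|+|R_t|)^d .
\]
By \eqref{e:core} and H\"older's inequality we get, for some exponent $N$,
\[
\E[\Delta(X'(0))^2\mid U=(A,z)]\le C(1+|A|+|z|)^N\prod_{j\le m}\big(|P_j(A)|+\omega_j(|t|_j)\big).
\]
Here one factor $|P_j(A)|$ of each $P_j(A)^2$ has been absorbed in the polynomial weight. By \eqref{e:Xi},
\[
\bar k_\rho(t)=\eta^{-d}\int_\cL\E\big[\Delta(X'(0))^2\mid U=(A,-\rho At/\eta)\big]\,p_U(A,-\rho At/\eta)\,dA .
\]
Since $p_U(y)\le Ce^{-c|y|^2}$, we obtain
\begin{equation}\label{e:model}
\bar k_\rho(t)\le C\,\E\Big[\varphi(Gt)\prod_{j\le m}\big(|P_j(G)|+\omega_j(|t|_j)\big)\Big],\qquad G=\sum_ig_iv_i\xi_i^\top .
\end{equation}
In this formula the $g_i$ are independent $N(0,\tau^2)$ variables, $\varphi$ is the $N(0,\tau^2\eta^2I_d)$ density, and $\tau$ is a large constant.

\emph{Step 3: integration block by block.} Write $\varphi(Gt)=\prod_j\varphi_j((Gt)^{(j)})$. The random variable in \eqref{e:model} is the product of
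\[
T_j=\big(|P_j(G)|+\omega_j(|t|_j)\big)\varphi_j((Gt)^{(j)}),\quad j\le m,\qquad T_{m+1}=\varphi_{m+1}((Gt)^{(m+1)}),
\]
with $T_{m+1}=1$ if $n=d$. The factor $T_j$ depends only on $t^{(1)},\dots,t^{(j)}$ and on the $g_i$ with $i\in I_1\cup\dots\cup I_j$. Let $\E_j$ denote the expectation over $(g_i)_{i\in I_j}$. Integrating from $j=m+1$ down to $j=1$, we see that \eqref{e:goal} follows from
\begin{equation}\label{e:block}
\int_{|t^{(j)}|\le1}\E_jT_j\,dt^{(j)}\le C,
\end{equation}
uniformly in $\eta$, in the earlier $g_i$, and in the earlier blocks $|t^{(l)}|\le1$.

Fix these earlier variables and put $y=t^{(j)}$. The vector $(Gt)^{(j)}$ equals $G^{(j)}y$ plus a term free of $y$. So for $j\le m$ a linear change of variables gives
\[
\int|P_j(G)|\,\varphi_j((Gt)^{(j)})\,dy\le1 .
\]
For the other terms, write $\ell_i(y)=\xi_i\cdot t=\xi_i^{(j)}\cdot y+c_i$ for $i\in I_j$. Then $|t|_j=|\ell(y)|\le C$, and
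\[
(Gt)^{(j)}=\sum_{i\in I_j}g_i\,\ell_i(y)\,v_i^{(j)}+\text{a fixed vector}.
\]
Integrate first over $d_j$ of the $g_i$ whose vectors $v_i^{(j)}$ form a basis, bounding their density by a constant. Choosing the best basis gives $\E_j\varphi_j((Gt)^{(j)})\le C/\pi(y)$, in the notation of Lemma \ref{l:pc} for the families $v_i^{(j)},\xi_i^{(j)}$.

The matrices $v_i^{(j)}\xi_i^{(j)\top}$ span the $j$th diagonal blocks of $\cL$, and $A_0^{(j)}$ has rank $d_j$. Together with \eqref{e:strict}, this gives the hypotheses of Lemma \ref{l:pc}(i) for $j\le m$, and those of Lemma \ref{l:pc}(ii) for $j=m+1$. Part (ii) is \eqref{e:block} for $j=m+1$. For $j\le m$, we cut according to the dyadic size of $|\ell(y)|$ and use part (i) and \eqref{e:dyadic}:
\[
\int_{|y|\le1}\frac{\omega_j(|\ell(y)|)}{\pi(y)}\,dy\le C+C\sum_{l\ge0}\omega_j(2^{-l})<\infty .
\]
This proves \eqref{e:block}, and hence \eqref{e:goal}.

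\emph{Step 4: conclusion.} Lemma \ref{l:KR}, \eqref{e:Kk}, \eqref{e:goal} and Fatou's lemma give (c) for a small ball. Stationarity and Minkowski's inequality extend it to every compact set.

Now assume $(H_2')$. We claim that $\Var(X(0)\mid\Xi)\ge cI$ for $|t|$ and $\eta$ small. Let $w,z\in\R^d$ and $\zeta=z\cdot X'(0)t$. By $(H_2')$ and the triangle inequality,
\[
\|w\cdot X(0)+\rho\zeta\|_2\ge c(|w|+\|\zeta\|_2).
\]
On the other hand,
\[
z\cdot\Xi=\rho\zeta+\eta\,z\cdot\tilde X(t)-\rho\,z\cdot R_tt-(1-\rho)\,z\cdot X(0).
\]
The second term is independent of $X$ and has norm at least $c\eta|z|$. The third has norm $o(1)\|\zeta\|_2$, uniformly in $z$, because $R_t\in\cL$ tends to $0$ while $X'(0)$ is N.D. on $\cL$. The fourth has norm at most $C\eta^2|z|$. Hence $\|w\cdot X(0)+z\cdot\Xi\|_2\ge c|w|$, which is the claim.

Apply Lemma \ref{l:poly}(ii) to the law of $X(0)$ given $\Xi=0$ and to the polynomial $u\mapsto\E[\Delta(X'(0))^2\mid X(0)=u,\ \Xi=0]$. It gives $k_\rho(t,u)\le C\bar k_\rho(t)$ for all $u$. Then (e) follows from \eqref{e:goal} in the same way as (c).
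\end{proof}

\subsection{Necessary condition}

It is clear that (e) implies (d). Two implications remain.

\begin{proof}[Proof that (d) implies (b) under $(H_2)$]
We may assume $n\ge1$. By stationarity we may also assume that $S$ is a small ball centred at $0$.

\emph{Step 1: a lower bound.} Fix an integer $l\ge1$ and let
\[
\cN=\{A\in\cL:|A|\le l,\ \Delta(A^\circ)\ge1/l\}.
\]
In this step the constants and $\delta$ may depend on $l$ and $u$. By $(H_2)$, for $|t|,\eta\le\delta$ the variance of $U=(X(0),\bar A_t,Z)$ on $\R^d\times\cL\times\R^d$ lies between $cI$ and $CI$. The same holds for the part $U_0$ of $U$ that comes from $X_{\rm lo}$ and $\tilde X$. With $y_A=(u,A,-\rho At/\eta)$,
\[
k_\rho(t,u)=\eta^{-d}\int_\cL\E[\Delta(X'(0))^2\mid U=y_A]\,p_U(y_A)\,dA .
\]
Suppose $A\in\cN$ and $|At|\le\eta$. Then $y_A$ is bounded, so $p_U(y_A)\ge c$. Given $U=y_A$ we have $X'(0)=A+R_t$, and the conditional mean and variance of $R_t$ tend to $0$ with $t$. So \eqref{e:core} and Lemma \ref{l:poly}(i) give
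\[
\E[\Delta(X'(0))^2\mid U=y_A]\ge c\,\E[P(A+R_t)^2\mid U=y_A].
\]
Apply Lemma \ref{l:reg} with $R=R_t^*$ and $Q=\det(A^*+\cdot)$. We can take $\varepsilon=C|t^*|$, because the core depends only on $t^*$. The last expectation is therefore at least $c\,\theta(A,t)$, where
\[
\theta(A,t)=\big(\Var\langle\nabla P(A),R_t\rangle-C|t^*|^2\big)_+ .
\]
By \eqref{e:psi}, $\theta$ is continuous, is even in $t$, and depends on $t$ only through $t^*$. Our lower bound for $k_\rho(t,u)$ thus also holds for $k_\rho(-t,u)$. From \eqref{e:Kk}, Lemma \ref{l:KR} and (d) we conclude that
\begin{equation}\label{e:low}
\sup_{\eta\le\delta}\ \eta^{-d}\int_{|t|\le\delta}\int_\cN\theta(A,t)\,\one_{|At|\le\eta}\,dA\,dt<\infty .
\end{equation}

\emph{Step 2: letting $\eta$ tend to $0$.} Let $B=v_0\xi_0^\top\in\cL$ be a rank-one matrix with $\partial_BP\not\equiv0$ on $\cL$. Then $v_0^*\ne0$, so $\xi_0=(\xi_0^*,0)$ and $B^\circ=0$. A determinant is affine in every direction of rank one. Hence, on almost every line of $\cL$ parallel to $B$, the functions $\partial_BP$ and $\Delta(A^\circ)$ are non-zero constants, and $P$ vanishes at exactly one point $A$. We claim that
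\begin{equation}\label{e:claim}
\nabla P(A)\in\cG\quad\text{for almost every such line.}
\end{equation}
By \eqref{e:low} and the theorems of Fubini and Fatou, almost every line satisfies, for all $l$,
\begin{equation}\label{e:line}
\liminf_{\eta\to0}\eta^{-d}\int_{|t|\le\delta}\int_\R(\one_\cN\theta)(A+gB,t)\,\one_{|(A+gB)t|\le\eta}\,dg\,dt<\infty .
\end{equation}
Fix such a line, and choose $l$ so that $A$ is interior to $\cN$.

Since $P(A)=0\ne\partial_BP(A)$, the matrix $A^*$ has rank $n-1$. So $\nabla P(A)=w\kappa^\top$, where
\[
w=(w^*,0),\quad\kappa=(\kappa^*,0),\quad w^\top A=0,\quad A^*\kappa^*=0,\quad(w\cdot v_0)(\kappa\cdot\xi_0)\ne0 .
\]
As $A^\circ$ is onto, the range of $A$ is $w^\perp$. Moreover the vectors $a\in\ker A$ satisfy $a^*=s(a)\kappa^*$, where $s$ is a non-zero linear form on $\ker A$. In particular $\ker A\not\subset\xi_0^\perp$, so $\ker A$ has a complement $H\subset\xi_0^\perp$. For $t=a+b$ with $a\in\ker A$ and $b\in H$,
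\[
(A+gB)t=Ab+g\,s(a)(\kappa\cdot\xi_0)\,v_0 .
\]
When $s(a)\ne0$, the right side is a linear isomorphism from $(g,b)\in\R\times H$ to $\R^d$, with determinant proportional to $s(a)$. For $|a|<\delta$, the integral over $(g,b)$ in \eqref{e:line}, multiplied by $\eta^{-d}$, therefore tends to $c\,\theta(A,a)/|s(a)|$. By Fatou's lemma this function is integrable near $0$ in $\ker A$. It depends only on $s(a)$, so
\[
\int\Var\langle w\kappa^\top,R_{s\kappa}\rangle\,\frac{ds}s\quad\text{converges at }0 .
\]
By \eqref{e:psi} and the lower bound on $\psi$, this gives
\[
\int(w\cdot v)^2(\kappa\cdot\xi)^2\log(2+|\kappa\cdot\xi|)\,d\nu<\infty .
\]
We can replace $|\kappa\cdot\xi|$ by $|\xi|$ in the logarithm. Indeed, where $(\kappa\cdot\xi)^2\ge|\xi|$ this at most doubles the logarithm, and elsewhere the new integrand is at most $C(1+|\xi|^2)$. This proves \eqref{e:claim}.

\emph{Step 3: from singular matrices to all matrices.} Let $E\in\cR$, and let $B$ be as in Step 2. Both $P$ and $\partial_EP$ are affine on the lines parallel to $B$. By \eqref{e:claim}, on almost every such line $\partial_EP$ vanishes at the zero of $P$, and hence is proportional to $P$. Therefore
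\[
P\,\partial_B\partial_EP-\partial_BP\,\partial_EP\equiv0\quad\text{on }\cL .
\]
This identity is trivial for the rank-one matrices $B\in\cL$ with $\partial_BP\equiv0$ on $\cL$. So, by \eqref{e:rank1}, the function $\partial_EP/P$ is locally constant on $\cL\cap\{P\ne0\}$. It is also homogeneous of degree $-1$, so it vanishes. This is \eqref{e:b}.
\end{proof}

\begin{proof}[Proof that (c) implies (b)]
Let $\gamma$ be a standard Gaussian vector in $\R^d$, independent of $X$. The stationary field $X+\gamma$ has the same derivative as $X$ and satisfies $(H_2)$. At the level $0$ its second moment is
\[
(2\pi)^{-d/2}\int\E\,V(u,S)^2\,e^{-|u|^2/2}\,du<\infty .
\]
The preceding proof gives (b) for $X+\gamma$, which is the same statement as (b) for $X$. Theorem \ref{t:main} is proved.
\end{proof}

\section{Random fields $\R^d\to\R^d$}\label{s:dd}

\subsection{Number of roots}

By \eqref{e:G}, Geman's condition for all the entries of $X'$ is
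\begin{equation}\label{e:classical}
\int|\xi|^2\log(2+|\xi|)\,\tr F(d\xi)<\infty .
\end{equation}
It says that $\cR=\{0\}$.

\begin{theorem}\label{t:roots}
Let $D=d$ and assume $(H_1)$ and $(H_2)$. Let $u\in\R^d$, and let $S$ be compact with non-empty interior. The number of roots of $X-u$ in $S$ has a finite second moment if and only if $\det X'$ satisfies (a). Condition \eqref{e:classical} is always sufficient, and it is necessary when $X'(0)$ is N.D.
\end{theorem}

\begin{proof}
The first assertion is Theorem \ref{t:main}. If $\cR=\{0\}$, then \eqref{e:b} is trivial. If $X'(0)$ is N.D., the matrices $\nabla P(A)$, $A\in\cL$, span all $d\times d$ matrices, so (b) forces $\cR=\{0\}$.
\end{proof}

For independent isotropic coordinates, this is the equivalence of \cite{AL} in spectral form. Our examples use the process
\[
\chi(s)=\sum_{l\ge1}l^{-2}e^{-l^4}\big(a_l\cos(e^{l^4}s)+b_l\sin(e^{l^4}s)\big),
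\]
where the $a_l,b_l$ are independent standard normal variables. It has $C^1$ paths and does not satisfy \eqref{e:classical}.

\begin{example}
Condition \eqref{e:classical} is not necessary in general. Take $X(t)=(Y_1(t_1),\,Y_2(t_2)+\chi(t_1))$, where $Y_1,Y_2,\chi$ are independent and $Y_1,Y_2$ are smooth, non-constant, centred stationary Gaussian processes. Then \eqref{e:classical} fails. But $\det X'=Y_1'(t_1)Y_2'(t_2)$ satisfies (a), so the second moment is finite at every level.
\end{example}

\begin{remark}
In the isotropic case it matters that $C^1$ paths are not assumed. Let $d\ge2$ and let $X_i$ be isotropic. The increments of $\partial_jX_i$ have a standard deviation comparable to $\sigma(|t|)$, where $\sigma^2(r)=\int|\xi|^2\min(1,r^2|\xi|^2)F_{ii}(d\xi)$ is increasing. By Fernique's theorem \cite{Fe}, continuity of $\partial_jX_i$ forces $\int\sigma(r)r^{-1}(\log\frac1r)^{-1/2}dr$ to converge at $0$. By monotonicity $\sigma(r)(\log\frac1r)^{1/2}$ is then bounded, so $\int\sigma^2(r)\,dr/r$ converges at $0$. Thus isotropic coordinates with $C^1$ paths always satisfy \eqref{e:classical}, and infinite second moments occur only for rougher isotropic fields.
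\end{remark}

\subsection{Critical points}

\begin{theorem}\label{t:crit}
Let $Y:\R^d\to\R$ be a centred stationary Gaussian field with spectral measure $\mu$. Assume that $\int|\xi|^4d\mu<\infty$ and that $Y'(0)$ is N.D. Let $S$ be compact with non-empty interior. The number of critical points of $Y$ in $S$ has a finite second moment if and only if
\[
\int|\xi|^4\log(2+|\xi|)\,\mu(d\xi)<\infty .
\]
\end{theorem}

\begin{proof}
The gradient $X$ of $Y$ has an even covariance, and $F(d\xi)=\xi\xi^\top\mu(d\xi)$. The space $\cL$ consists of symmetric matrices and contains the positive definite matrix $A_0=\int\xi\xi^\top d\mu$. So $(H_1)$ and $(H_2)$ hold, and the stated condition is \eqref{e:classical}. It is sufficient by Theorem \ref{t:roots}.

Conversely, assume \eqref{e:b} and let $E\in\cR$. Then $\det(A_0+sE)$ does not depend on $s$. All the eigenvalues of the symmetric matrix $A_0^{-1/2}EA_0^{-1/2}$ therefore vanish, and $E=0$.
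\end{proof}

No non-degeneracy of the Hessian is required, and $Y$ need not be $C^2$.

\section{Random fields $\R^D\to\R^d$, $d<D$}\label{s:Dd}

When $d<D$, only the core can make the second moment infinite.

\begin{theorem}\label{t:wide}
Let $d<D$ and assume $(H_1)$ and $(H_2)$. Let $u\in\R^d$, and let $S$ be compact with non-empty interior.
\begin{enumerate}[label=(\roman*)]
\item If $n=0$, in particular if $X'(0)$ is N.D., then $\E\,V(u,S)^2<\infty$.
\item If $n\ge1$, then $\E\,V(u,S)^2<\infty$ if and only if the number of zeros of the core $X^*$ in $[0,1]^n$ has a finite second moment.
\end{enumerate}
\end{theorem}

\begin{proof}
If $n=0$, statement (a) is trivial. If $X'(0)$ is N.D., then $\Gamma(W)=\R^D$ for every $W\ne0$, so $n=0$. If $n\ge1$, the core satisfies $(H_1)$ and $(H_2)$, and statement (b) is the same for $X^*$ as for $X$.
\end{proof}

For a scalar field, $(H_2)$ is automatic, and $n=1$ exactly when the spectral measure is carried by a line through the origin. In that case Geman's condition on the line decides. In all other cases the second moment is finite.

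\section{Exceptional levels}\label{s:exc}

Under $(H_1)$ alone, statement (a) gives a finite second moment at almost every level. The next two examples show that, at a prescribed level, (a) is in general neither sufficient nor necessary. We identify $\R^2$ with $\mathbb C$.

\begin{example}[(a) holds, but the second moment is infinite at $u=0$]
Let $\chi_1,\dots,\chi_4$ be independent copies of $\chi$, and put
\[
\zeta(t_2,t_3)=\chi_1(t_2)+\chi_2(t_3)+i\big(\chi_3(t_2)+\chi_4(t_3)\big),\qquad X(t)=e^{it_1}\zeta(t_2,t_3).
\]
The law of $\zeta$ is invariant under rotations of $\mathbb C$, so $X:\R^3\to\R^2$ is stationary. Its derivative $X'(0)=(i\zeta(0),\partial_2\zeta(0),\partial_3\zeta(0))$ is N.D., so $n=0$ and (a) holds. But $V(0,[0,1]^3)$ is the number of zeros of $\zeta$ in $[0,1]^2$, and this has an infinite second moment by Theorem \ref{t:roots}.

Here the paths are $C^1$, and each of $X(0)$ and $X'(0)$ is N.D. So in the theorem for $D>d$ of the arXiv version of \cite{AL}, the non-degeneracy has to be understood jointly.
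\end{example}

\begin{example}[(a) fails, but the number of zeros is bounded]
Let $\zeta_1,\zeta_2,\zeta_3$ be standard complex normal variables and $a,b$ standard real ones, all independent of each other and of $\chi$. Define the stationary field $X:\R^3\to\R^3$ by
\[
X_1+iX_2=e^{it_1}\big(\zeta_1+\zeta_2e^{it_2}+\zeta_3e^{it_3}\big),\qquad X_3=a\cos t_1+b\sin t_1+\chi(t_3).
\]
The space $\cR$ is spanned by $E=e_3e_3^\top$. The derivative $\partial_E\det$, evaluated at $X'(0)$, is the Jacobian of $(X_1,X_2)$ with respect to $(t_1,t_2)$, which is a.s. non-zero. So $(H_1)$ holds and \eqref{e:b} fails.

However, $X_1=X_2=0$ has a.s. at most two solutions $(t_2,t_3)$ modulo $2\pi$, since two distinct circles meet in at most two points. For each of them, $X_3=0$ has at most two solutions $t_1$ modulo $2\pi$. Thus $X$ has at most four zeros in $[0,2\pi)^3$, and it has some with positive probability.
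\end{example}

We leave open the exact criterion at a prescribed level when $(H_2)$ fails. In particular, we do not know whether (a) implies finiteness at every level when $D=d$ and $(H_2')$ fails.

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{l:KR}]
Kac--Rice formulas are usually stated for $C^1$ paths (see \cite{AAL}), so we give a proof. We use the co-area formula of Mal\'y, Swanson and Ziemer \cite[Theorem 1.1]{MSZ}. If $f:\R^D\to\R^d$ is continuous and of class $W^{1,p}_{\rm loc}$ near $S$, with $p>d$, then for every Borel function $g\ge0$
\[
\int_{\R^d}\cH^{D-d}(S\cap f^{-1}(x))\,g(x)\,dx=\int_S\Delta(f'(s))\,g(f(s))\,ds .
\]
Note also that $(f,x)\mapsto\cH^{D-d}(S\cap f^{-1}(x))$ is Borel, being an increasing limit of upper semicontinuous functions.

Let $h(s)=\E[X(s)X(0)^\top](\Var X(0))^{-1}$. It is of class $C^2$, and it is invertible near $S$ if $S$ is small. The fields
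\[
f_u=h^{-1}\big(u-X+hX(0)\big),\qquad f^\rho_u=h^{-1}\big(u-X^\rho+hX^\rho(0)\big)
\]
are jointly independent of $(X(0),X^\rho(0))$, which has a density $q$. Moreover $X(s)=u$ if and only if $f_u(s)=X(0)$, and likewise for $X^\rho$. We condition on $f_u,f_u^\rho$ and use the co-area formula twice. This gives
\[
\E\big[V(u,S)V^\rho(u,S)\big]=\int_{S^2}\Phi_{s,t}(u,u)\,ds\,dt,
\]
where
\[
\Phi_{s,t}(u,u')=\E\big[\Delta(f_u'(s))\,\Delta((f^\rho_{u'})'(t))\,q(f_u(s),f^\rho_{u'}(t))\big].
\]
Fix $s$ and $t$. When $X(0)=f_u(s)$ we have $X'(s)=-h(s)f_u'(s)$, and so $\Delta(X'(s))=|\det h(s)|\,\Delta(f_u'(s))$. The change of variables $(X(0),X^\rho(0))=(f_u(s),f^\rho_{u'}(t))$ has Jacobian $|\det h(s)\det h(t)|^{-1}$. Hence, for every Borel function $g\ge0$,
\[
\E\big[\Delta(X'(s))\,\Delta((X^\rho)'(t))\,g(X(s),X^\rho(t))\big]=\iint\Phi_{s,t}(u,u')\,g(u,u')\,du\,du' .
\]
So $\Phi_{s,t}$ is almost everywhere equal to the Kac--Rice integrand at the levels $(u,u')$. Both are continuous in $(u,u')$, whence $\Phi_{s,t}(u,u)=K_\rho(t-s,u)$.

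The fields $X$ and $X^\rho$ have the same law, so $\E[VV^\rho]\le\E V^2$ by the Cauchy--Schwarz inequality. As $\rho\to1$, $X^\rho\to X$ uniformly on $S$. Thus $\E[\Psi(X)\Psi(X^\rho)]\to\E\Psi(X)^2$ for bounded continuous functionals $\Psi$, and by density in $L^2$ for bounded Borel ones. Taking $\Psi=\min(V,N)$ and letting $N\to\infty$ gives the last assertion.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:poly}]
After an affine change of variables we may assume that $\zeta$ is standard, with density $\phi$. Since $\E|f(\zeta)|$ is a norm, the non-negative polynomials of degree at most $q$ with $\E f(\zeta)=1$ form a compact set. On this set $\sup(f\phi)$ is bounded, which gives (ii). On pairs from this set $\E\sqrt{f(\zeta)g(\zeta)}$ is continuous and positive. Together with Jensen's inequality, this gives (i).
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:reg}]
We may assume $\varepsilon>0$. Write $R=TU+R^\perp$ with $R^\perp$ independent of $U$. Then $R^\perp$ is the sum of the independent vectors $R_0-TU_0$ and $R_1-TU_1$. So for every $x$,
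\[
\|x\cdot R^\perp\|_2\ge\|x\cdot(R_0-TU_0)\|_2\ge L^{-1/2}|T^\top x|-\varepsilon|x| .
\]
With $\Sigma=\Var R^\perp+\varepsilon^2I$, this gives $|T^\top x|\le C|\Sigma^{1/2}x|$. Hence $\Var R\le C\Sigma$, and $b=\Sigma^{-1/2}Ty$ satisfies $|b|\le C$.

Let $\tilde Q(z)=Q(\Sigma^{1/2}z)$, and let $\gamma$ be a standard Gaussian vector independent of $R^\perp$. All norms on polynomials of bounded degree are equivalent, and $b$ is bounded. Therefore
\[
\Var(\nabla Q(0)\cdot R)\le C|\nabla\tilde Q(0)|^2\le C\,\E\,\tilde Q(b+\gamma)^2=C\,\E\,Q(Ty+R^\perp+\varepsilon\gamma)^2 .
\]
By the mean value theorem, the last expectation is at most $2\,\E\,Q(Ty+R^\perp)^2+C\varepsilon^2$. Finally, $Ty+R^\perp$ has the law of $R$ given $U=y$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:pc}]
There are finitely many orderings of $I$. So it suffices to treat the region where $|\ell_1(y)|\le\dots\le|\ell_N(y)|$, with $I=\{1,\dots,N\}$.

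Let $\alpha_1<\alpha_2<\cdots$ be the indices $i$ for which $\xi_i$ is not in the span of the earlier $\xi$'s. Let $\beta_1<\dots<\beta_q=N$ be those for which $v_i$ is not in the span of the later $v$'s. The $v_{\beta_l}$ form a basis, so $\pi\ge\prod_l|\ell_{\beta_l}|$.

The $v_i$ with $i>\beta_l$ span a space of dimension $q-l$. Let $W$ be its orthogonal complement. If $v_i\not\perp W$, then $i\le\beta_l$. So $\xi_1,\dots,\xi_{\beta_l}$ span a space of dimension at least $r(W)$. It follows that $\alpha_{l+1}\le\beta_l$, for $l<q$ in case (i) and for $l\le q$ in case (ii). With $a_l=|\ell_{\alpha_l}(y)|$, on the domain of integration we get
\[
\pi\ge s\,a_2\cdots a_q\quad\text{in case (i)},\qquad\pi\ge a_2\cdots a_{q+1}\quad\text{in case (ii)}.
\]
In case (i) take $\ell_{\alpha_1},\dots,\ell_{\alpha_q}$ as new variables. In case (ii) take $\ell_{\alpha_1},\dots,\ell_{\alpha_{q+1}}$, completed by some of the bounded coordinates of $y$. The Jacobians do not depend on the $c_i$, and both bounds follow from
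\[
\int_{0\le a_1\le\dots\le a_l\le x}\frac{da_1\cdots da_l}{a_2\cdots a_l}=x .\qedhere
\]
\end{proof}

\end{document}
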